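\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[parfill]{parskip}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\Zb}{\overline{Z}}
\newcommand{\CT}{\mathsf{CT}}
\newcommand{\init}{\mathsf{in}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Monotonicity of $q,t$-Kostka polynomials]{Room to grow: monotonicity and stable limits of $q,t$-Kostka polynomials}
\author{Claude}
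\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    In this paper, we prove the two-parameter analogs of Gupta's monotonicity and stability conjectures for Kostka--Foulkes polynomials.
    We show that no coefficient of the $q,t$-Kostka polynomial $K_{\lambda\mu}(q,t)$ decreases when the same rows, or the same columns, are inserted into $\lambda$ and $\mu$.
    We then compute two limits. Along strict partitions the polynomials increase to a $q,t$-analog of Kostant's partition function, and along rectangles they increase to a specialization of Kronecker products, which extends a formula of Stanley.
\end{abstract}

\maketitle

\section{Introduction}

The Kostka--Foulkes polynomials $K_{\lambda\mu}(t)$ are graded analogs of the weight multiplicities of the general linear group. Their coefficients are nonnegative, as Lascoux and Sch\"utzenberger showed in 1978 by means of the \emph{charge} statistic \cite{LS78}. When $\mu$ is a rectangle, they record Kostant's \emph{generalized exponents}, that is, the degrees in which an irreducible representation occurs among the functions on the nilpotent cone.

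In the 1980s, Gupta studied how generalized exponents change with the rank of the group (see \cite{Gup87}), and two conjectures came out of her work. The first one concerned \emph{stability}. It was settled by Stanley \cite{Sta84}, who proved that the generalized exponents of the mixed tensor representation $[\alpha,\beta]$ converge to the specialized Kronecker product $(s_\alpha * s_\beta)(t,t^2,\dots)$. The second one concerned \emph{monotonicity}: it predicted that no coefficient of $K_{\lambda\mu}(t)$ decreases when the same row is inserted into $\lambda$ and $\mu$. This was proved by Han \cite{Han90}. The corresponding statement for columns follows from Broer's vanishing theorem on the cotangent bundle of the flag variety \cite{Bro93}.

In the same years, Macdonald introduced the \emph{$q,t$-Kostka polynomials} $K_{\lambda\mu}(q,t)$, which reduce to $K_{\lambda\mu}(t)$ at $q=0$ \cite{Mac95}. Garsia and Haiman proposed to read them as bigraded multiplicities in certain modules for the symmetric group \cite{GH93}, and this interpretation was established by Haiman's $n!$ theorem \cite{Hai01}. Garsia and Tesler gave plethystic formulas that control the dependence on the first row of $\lambda$ \cite{GT96}, and positive combinatorial formulas have been announced very recently \cite{Pre26a,Pre26b}.

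To the best of our knowledge, it has remained open whether Gupta's two predictions survive the introduction of $q$, although we know of no place where this is recorded as a formal conjecture. The classical arguments do not apply. Indeed, $K_{\lambda\mu}(q,t)$ is not a function of a pair of $\mathrm{SL}_\ell$-weights: it changes when a column of height $\ell$ is added to both partitions, and its value at $q=t=1$ is the number of standard tableaux of shape $\lambda$.

We prove that both predictions do survive. We write $f \le g$ when $g-f$ has nonnegative coefficients. Our main result is the following.

\begin{theorem}[Monotonicity]
    \label{thm:main}
    For all partitions $\lambda, \mu, \rho$ with $\lvert\lambda\rvert = \lvert\mu\rvert$, we have
    \[
        K_{\lambda\mu}(q,t) \le K_{\lambda+\rho,\,\mu+\rho}(q,t)
        \qquad\text{and}\qquad
        K_{\lambda\mu}(q,t) \le K_{\lambda\cup\rho,\,\mu\cup\rho}(q,t).
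    \]
\end{theorem}

We deduce it from a stronger inequality, in which different partitions may be added to $\lambda$ and to $\mu$. Let $K^{a,b}_{\lambda\mu}$ be the coefficient of $q^at^b$ in $K_{\lambda\mu}(q,t)$.

\begin{theorem}[Superadditivity]
    \label{thm:superadditivity}
    If $K^{a,b}_{\lambda\mu}$ and $K^{c,d}_{\nu\rho}$ are positive, then each of the numbers $K^{a+c,b+d}_{\lambda+\nu,\,\mu+\rho}$ and $K^{a+c,b+d}_{\lambda\cup\nu,\,\mu\cup\rho}$ is at least $K^{a,b}_{\lambda\mu} + K^{c,d}_{\nu\rho} - 1$.
\end{theorem}

The increasing sequences produced by Theorem~\ref{thm:main} are usually not eventually constant, but they converge as formal power series. We compute the limit in two opposite regimes. As usual, $(u;q)_\infty \coloneqq \prod_{r \ge 0}(1-uq^r)$.

\begin{theorem}[Limit along strict partitions]
    \label{thm:strict}
    Let $\lambda, \mu$ be partitions of the same size with at most $\ell$ parts, and let $\rho = (\rho_1 > \dots > \rho_\ell > 0)$. As $N \to \infty$, the polynomials $K_{\lambda+N\rho,\,\mu+N\rho}(q,t)$ increase to the coefficient $\mathcal{P}_\ell(\lambda-\mu;q,t)$ of $z^{\lambda-\mu}$ in
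    \[
        \prod_{1 \le i < j \le \ell} \frac{1}{(tz_i/z_j;q)_\infty \, (qz_j/z_i;q)_\infty}.
    \]
    In particular, $K_{\lambda\mu}(q,t) \le \mathcal{P}_\ell(\lambda-\mu;q,t)$.
\end{theorem}

In the next statement, $[\alpha,\beta,\gamma]_{\ell,N}$ is the partition obtained from the rectangle $(N^\ell)$ by attaching $\alpha$ on its right, removing a rotated copy of $\beta$ from its corner, and attaching $\gamma$ below it (see Definition~\ref{def:mixed}).

\begin{theorem}[Limit along rectangles]
    \label{thm:rectangles}
    Let $\lvert\beta\rvert = \lvert\alpha\rvert + \lvert\gamma\rvert$. The polynomials $K_{[\alpha,\beta,\gamma]_{\ell,N},\,(N^\ell)}(q,t)$ increase with both $\ell$ and $N$, and as $\ell, N \to \infty$ they converge to
    \begin{equation}
        \label{eq:rectangle-limit}
        \prod_{r \ge 1} \frac{(1-q^r)(t^r;q)_\infty}{1-q^r-t^r} \;
        \sum_{\sigma,\tau} c^{\beta}_{\sigma\tau} \,
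        (s_\alpha * s_\sigma)\!\left[\frac{t}{1-q-t}\right]
        (s_\gamma * s_\tau)\!\left[\frac{q}{1-q-t}\right].
    \end{equation}
\end{theorem}

We fix the notation for symmetric functions in Section~\ref{sec:symmetric-functions}, and the one for diagrams and modules in Section~\ref{sec:definitions}. The next two sections are independent of each other. In Section~\ref{sec:products}, we first describe the Garsia--Haiman modules through configurations of points (Subsection~\ref{ssc:initial}), then use this description to multiply them (Subsection~\ref{ssc:merging}), and finally pass to highest weight vectors in a polynomial ring (Subsection~\ref{ssc:highest}). In Section~\ref{sec:limits}, we compute the limits by complementing a skew Schur function in a rectangle. The four theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:connections} compares them with earlier results. We do not use the formulas of \cite{Pre26a,Pre26b}, and our proof of monotonicity is not bijective.

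\section{Symmetric functions}
\label{sec:symmetric-functions}

Our reference for symmetric functions is \cite{Mac95}. We write $e_r$, $p_\lambda$, $s_\lambda$ for the elementary, power sum, and Schur functions, $\langle\,,\rangle$ for the Hall scalar product, $c^\beta_{\sigma\tau}$ for the Littlewood--Richardson coefficients, and $*$ for the Kronecker product. Square brackets denote plethystic substitution. For instance, $f[t/(1-q-t)]$ is the image of $f$ under $p_r \mapsto t^r/(1-q^r-t^r)$. We set $\Omega[X] \coloneqq \exp \sum_{r \ge 1} p_r[X]/r$, and we recall the identities
\begin{equation}
    \label{eq:cauchy}
    \sum_\sigma s_{\sigma/\gamma}[X] \, s_\sigma[Y] = s_\gamma[Y] \, \Omega[XY],
    \qquad
    s_\sigma[XY] = \sum_\alpha s_\alpha[X] \, (s_\alpha * s_\sigma)[Y].
\end{equation}

Let $P_\mu$ and $Q_\mu$ be the Macdonald polynomials. They satisfy \cite[VI, (4.13)]{Mac95}
\begin{equation}
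    \label{eq:macdonald-cauchy}
    \sum_\mu P_\mu[Y] \, Q_\mu[X] = \Omega\!\left[XY \frac{1-t}{1-q}\right].
\end{equation}
Denoting by $\mathsf{arm}(s)$ and $\mathsf{leg}(s)$ the arm and the leg of a cell $s$ of $\mu$, we set
\[
    c'_\mu \coloneqq \prod_{s \in \mu} \left(1 - q^{\mathsf{arm}(s)+1} t^{\mathsf{leg}(s)}\right),
    \qquad
    n(\mu) \coloneqq \sum_{i \ge 1} (i-1)\mu_i.
\]

\begin{definition}[{\cite[VI, \S 8]{Mac95}}]
    \label{def:kostka}
    The \emph{$q,t$-Kostka polynomials} and their \emph{modified} versions are defined by
    \[
        c'_\mu \, Q_\mu\!\left[\frac{X}{1-t}\right] = \sum_\lambda K_{\lambda\mu}(q,t) \, s_\lambda[X],
        \qquad
        \Kt_{\lambda\mu}(q,t) \coloneqq t^{n(\mu)} K_{\lambda\mu}(q,1/t).
    \]
\end{definition}

From the same section of \cite{Mac95}, we need the two identities
\begin{equation}
    \label{eq:duality}
    K_{\lambda\mu}(q,t) = K_{\lambda'\mu'}(t,q),
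    \qquad
    K_{\rho\rho}(0,0) = 1.
\end{equation}

Now fix $\ell \ge 1$, and let $Z \coloneqq z_1 + \dots + z_\ell$ and $\Zb \coloneqq z_1^{-1} + \dots + z_\ell^{-1}$. We work in the ring $\Q[z_1^{\pm1},\dots,z_\ell^{\pm1}][[q,t]]$, which contains every $P_\mu[Z]$, and we denote by $\CT$ the constant term in the variables $z_i$. A sequence of power series in $q,t$ \emph{converges} if each of its coefficients is eventually constant.

\begin{theorem}[{\cite[VI, (9.5) and \S 9, Example~1(d)]{Mac95}}]
    \label{thm:orthogonality}
    For partitions $\kappa, \mu$ with at most $\ell$ parts, we have
    \[
        \frac{1}{\ell!} \, \CT \Bigg( P_\kappa[Z] \, P_\mu[\Zb] \prod_{i \ne j} \frac{(z_i/z_j;q)_\infty}{(tz_i/z_j;q)_\infty} \Bigg) = \delta_{\kappa\mu} \, \mathcal{N}_\mu,
    \]
    where
    \begin{equation}
        \label{eq:norm}
        \mathcal{N}_\mu = \prod_{1 \le i < j \le \ell}
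        \frac{(q^{\mu_i-\mu_j}t^{j-i};q)_\infty \, (q^{\mu_i-\mu_j+1}t^{j-i};q)_\infty}
             {(q^{\mu_i-\mu_j}t^{j-i+1};q)_\infty \, (q^{\mu_i-\mu_j+1}t^{j-i-1};q)_\infty}.
    \end{equation}
\end{theorem}

Both sides are analytic in $(q,t)$ near the origin, so this is an identity of power series. Finally, we recall the tableau formula.

\begin{theorem}[{\cite[VI, (7.13$'$) and \S 6, Example~2(b)]{Mac95}}]
    \label{thm:tableaux}
    We have $P_\kappa[Z] = \sum_T \psi_T z^T$, where $T$ runs over the semistandard tableaux of shape $\kappa$ with entries at most $\ell$. If $\kappa^{(j)}$ is the shape occupied by the entries at most $j$, then $\psi_T = \prod_{j} \psi_{\kappa^{(j)}/\kappa^{(j-1)}}$, where
    \[
        \psi_{\sigma/\tau} = \prod_{1 \le i \le k \le \ell(\tau)}
        \frac{f(q^{\tau_i-\tau_k}t^{k-i}) \, f(q^{\sigma_i-\sigma_{k+1}}t^{k-i})}
             {f(q^{\sigma_i-\tau_k}t^{k-i}) \, f(q^{\tau_i-\sigma_{k+1}}t^{k-i})},
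        \qquad
        f(u) \coloneqq \frac{(tu;q)_\infty}{(qu;q)_\infty}.
    \]
\end{theorem}

\section{Diagrams and modules}
\label{sec:definitions}

\subsection{Operations on partitions}

The partition $\mu+\rho$ has parts $\mu_i+\rho_i$, while $\mu\cup\rho$ is obtained by sorting the parts of $\mu$ and $\rho$ together. The first operation merges columns and the second one merges rows. We have
\begin{equation}
    \label{eq:sum-union}
    (\mu+\rho)' = \mu' \cup \rho',
    \qquad
    n(\mu+\rho) = n(\mu) + n(\rho).
\end{equation}

\begin{definition}
    \label{def:mixed}
    Let $\alpha, \beta, \gamma$ be partitions with $\lvert\beta\rvert = \lvert\alpha\rvert + \lvert\gamma\rvert$. For positive integers $\ell \ge \ell(\alpha)+\ell(\beta)$ and $N \ge \beta_1+\gamma_1$, we define $[\alpha,\beta,\gamma]_{\ell,N}$ as the partition $\lambda \vdash N\ell$ given by
    \[
        \lambda_i = N + \alpha_i - \beta_{\ell+1-i} \quad (1 \le i \le \ell),
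        \qquad
        \lambda_{\ell+i} = \gamma_i \quad (i \ge 1).
    \]
\end{definition}

For example, $[(2),(2,1),(1)]_{4,5} = (7,5,4,3,1)$. Directly from the definition,
\begin{equation}
    \label{eq:mixed-growth}
    [\alpha,\beta,\gamma]_{\ell,N+1} = [\alpha,\beta,\gamma]_{\ell,N} + (1^\ell),
    \qquad
    [\alpha,\beta,\gamma]_{\ell+1,N} = [\alpha,\beta,\gamma]_{\ell,N} \cup (N).
\end{equation}

\subsection{Garsia--Haiman modules}

We index the cells of $\mu \vdash n$ by the pairs $(a,b) \in \N^2$ with $a < \mu_{b+1}$, so that $a$ is the column and $b$ is the row. We identify $\C[x,y]^{\otimes n}$ with $\C[x_1,y_1,\dots,x_n,y_n]$, and we let $\mathfrak{S}_n$ permute the tensor factors.

\begin{definition}[{\cite{GH93}}]
    Let $\Delta_\mu \coloneqq \det(x_i^a y_i^b)$, where $1 \le i \le n$ and $(a,b)$ runs over the cells of $\mu$ in a fixed order. The \emph{Garsia--Haiman module} $D_\mu$ is the span of the partial derivatives of $\Delta_\mu$ of all orders.
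\end{definition}

\begin{theorem}[{\cite{Hai01}}]
    \label{thm:haiman}
    We have $\dim D_\mu = n!$. The multiplicity of the Specht module $S^\lambda$ in the component of $D_\mu$ of $x$-degree $a$ and $y$-degree $b$ is the coefficient of $q^at^b$ in $\Kt_{\lambda\mu}(q,t)$.
\end{theorem}

\subsection{Configurations of points}

\begin{definition}
    A finite set $\Gamma \subset \C^2$ has \emph{shape} $\mu$ if there are distinct complex numbers $u_0,\dots,u_{\mu_1-1}$ such that $\Gamma = \{ (u_a,b) \mid (a,b) \in \mu \}$.
\end{definition}

In other words, the columns of $\mu$ stand on the horizontal axis in arbitrary distinct positions.

\begin{definition}[{cf.\ \cite{BR90}}]
    Let $\Gamma \subset \C^2$ be any set with $n$ elements. We denote by $E(\Gamma)$ the span of the power series
    \[
        \exp(v_1x_1 + w_1y_1 + \dots + v_nx_n + w_ny_n),
    \]
    where $(v_1,w_1),\dots,(v_n,w_n)$ runs over the $n!$ orderings of $\Gamma$. The \emph{initial form} $\init(F)$ of a nonzero power series $F$ is its nonzero homogeneous component of lowest total degree. We denote by $L(\Gamma) \subset \C[x,y]^{\otimes n}$ the span of the initial forms of the nonzero elements of $E(\Gamma)$.
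\end{definition}

\section{Multiplying Garsia--Haiman modules}
\label{sec:products}

\subsection{Spaces of initial forms}
\label{ssc:initial}

This subsection is the orbit method of Garsia and Procesi \cite{GP92} and of Garsia and Haiman \cite{GH93,GH96}, written in the dual language of de Boor and Ron \cite{BR90}. We include the short proofs.

\begin{lemma}
    \label{lem:initial}
    Let $\Gamma, \Gamma' \subset \C^2$ be disjoint finite sets, and let $n = \#\Gamma$.
    \begin{enumerate}
        \item The space $L(\Gamma)$ has dimension $n!$ and contains $1$.
        \item The space $L(\Gamma)$ is closed under partial derivatives.
        \item We have $L(\Gamma) \otimes L(\Gamma') \subseteq L(\Gamma \cup \Gamma')$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Exponentials of distinct linear forms are linearly independent, so $\dim E(\Gamma) = n!$. The space $L(\Gamma)$ is the associated graded of $E(\Gamma)$ for the filtration by order of vanishing at the origin, and so it has the same dimension. It contains $1$, which is the initial form of any exponential.

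    Let $\partial$ be a first order partial derivative, and let $F \in E(\Gamma)$ be nonzero. The exponentials are eigenvectors of $\partial$, so $\partial F \in E(\Gamma)$. If $\partial\,\init(F) \ne 0$, then $\partial\,\init(F) = \init(\partial F)$. This proves (2).

    An ordering of $\Gamma$ followed by an ordering of $\Gamma'$ is an ordering of $\Gamma \cup \Gamma'$. Therefore $F \otimes G \in E(\Gamma \cup \Gamma')$ for $F \in E(\Gamma)$ and $G \in E(\Gamma')$. Since $\init(F \otimes G) = \init(F) \otimes \init(G)$, we get (3).
\end{proof}

\begin{proposition}
    \label{prop:shape}
    If $\Gamma$ has shape $\mu$, then $L(\Gamma) = D_\mu$.
\end{proposition}

\begin{proof}
    For $0 \le a < \mu_1$, the Vandermonde matrix of $u_0,\dots,u_a$ is invertible. Hence some linear combination $f_a(x)$ of $e^{u_0x},\dots,e^{u_ax}$ has initial form $x^a$. Similarly, $g_b(y) \coloneqq (e^y-1)^b$ is a linear combination of $1,e^y,\dots,e^{by}$ with initial form $y^b$.

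    If $(a,b)$ is a cell of $\mu$, then so is every $(a',b') \in \N^2$ with $a' \le a$ and $b' \le b$. Thus $f_a(x)g_b(y)$ is a linear combination of the $n$ series $e^{vx+wy}$ with $(v,w) \in \Gamma$. It follows that the determinant
    \[
        \det\big(f_a(x_i)\,g_b(y_i)\big)_{1 \le i \le n, \; (a,b) \in \mu}
    \]
    is a scalar multiple of $\det(e^{vx_i+wy_i})_{1 \le i \le n, \; (v,w) \in \Gamma}$, so it belongs to $E(\Gamma)$. Its initial form is $\Delta_\mu$, because $\Delta_\mu \ne 0$. By Lemma~\ref{lem:initial}(2) we get $D_\mu \subseteq L(\Gamma)$. Both spaces have dimension $n!$, by Theorem~\ref{thm:haiman} and Lemma~\ref{lem:initial}(1).
\end{proof}

\subsection{Merging two configurations}
\label{ssc:merging}

The columns of a configuration may stand anywhere, so we can interleave two configurations without changing either shape.

\begin{proposition}
    \label{prop:product}
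    For all partitions $\mu$ and $\rho$, we have $D_\mu \otimes D_\rho \subseteq D_{\mu+\rho}$.
\end{proposition}

\begin{proof}
    Choose $\Gamma$ of shape $\mu$ and $\Gamma'$ of shape $\rho$ with no first coordinate in common. Their union consists of columns standing on the horizontal axis, whose heights are the parts of $\mu' \cup \rho'$. Numbering these columns by decreasing height and using \eqref{eq:sum-union}, we see that $\Gamma \cup \Gamma'$ has shape $\mu+\rho$. Now apply Lemma~\ref{lem:initial}(3) and Proposition~\ref{prop:shape}.
\end{proof}

\subsection{Highest weight vectors}
\label{ssc:highest}

The inclusion of Proposition~\ref{prop:product} is only equivariant for a Young subgroup, so it does not compare multiplicities directly. We move it into an integral domain and multiply highest weight vectors there. This device is standard for plethysm and Kronecker coefficients \cite{Bri93,CHM07}.

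Let $V$ be a complex vector space whose dimension is at least the size of every partition under consideration, and fix a Borel subgroup of $\mathrm{GL}(V)$. The polynomial ring
\[
    S \coloneqq \Sym(V \otimes \C[x,y])
\]
is bigraded by the degrees in $x$ and $y$, and $\mathrm{GL}(V)$ acts on it by bigraded ring automorphisms. Let $\pi_n \colon V^{\otimes n} \otimes \C[x,y]^{\otimes n} \to \Sym^n(V \otimes \C[x,y])$ be the natural projection.

\begin{definition}
    For $\mu \vdash n$, let $W_\mu \coloneqq \pi_n(V^{\otimes n} \otimes D_\mu)$. We denote by $U^{a,b}_{\lambda\mu}$ the space of highest weight vectors of weight $\lambda$ in $W_\mu$ having $x$-degree $a$ and $y$-degree $n(\mu)-b$.
\end{definition}

\begin{proposition}
    \label{prop:highest}
    We have $\dim U^{a,b}_{\lambda\mu} = K^{a,b}_{\lambda\mu}$ and $U^{a,b}_{\lambda\mu} \cdot U^{c,d}_{\nu\rho} \subseteq U^{a+c,b+d}_{\lambda+\nu,\,\mu+\rho}$.
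\end{proposition}

\begin{proof}
    The map $\pi_n$ is the projection onto the coinvariants of the diagonal action of $\mathfrak{S}_n$, and taking coinvariants is exact over $\C$. By Schur--Weyl duality and the self-duality of Specht modules, we get isomorphisms of bigraded $\mathrm{GL}(V)$-modules
    \[
        W_\mu \cong (V^{\otimes n} \otimes D_\mu)_{\mathfrak{S}_n} \cong \bigoplus_{\lambda \vdash n} V_\lambda \otimes \Hom_{\mathfrak{S}_n}(S^\lambda, D_\mu),
    \]
    where $V_\lambda$ is irreducible of highest weight $\lambda$. By Theorem~\ref{thm:haiman}, the dimension of $U^{a,b}_{\lambda\mu}$ is the coefficient of $q^at^{n(\mu)-b}$ in $\Kt_{\lambda\mu}$, which is $K^{a,b}_{\lambda\mu}$.

    The multiplication in $S$ is induced by concatenating tensors, so Proposition~\ref{prop:product} gives $W_\mu \cdot W_\rho \subseteq W_{\mu+\rho}$. A product of highest weight vectors is a highest weight vector, and weights and bidegrees add up. The inclusion follows, since $n(\mu+\rho) = n(\mu)+n(\rho)$.
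\end{proof}

We will combine this with a well-known fact.

\begin{lemma}
    \label{lem:dimension}
    If $U, U'$ are nonzero finite-dimensional subspaces of a polynomial ring, then the span of $U \cdot U'$ has dimension at least $\dim U + \dim U' - 1$.
\end{lemma}

\begin{proof}
    Fix a monomial order on the finitely many variables involved. Choose bases of $U$ and $U'$ with leading monomials $m_1 < \dots < m_r$ and $m'_1 < \dots < m'_s$. Then
    \[
        m_1m'_1 < m_2m'_1 < \dots < m_rm'_1 < m_rm'_2 < \dots < m_rm'_s
    \]
    are the leading monomials of $r+s-1$ elements of $U \cdot U'$, which are therefore independent.
\end{proof}

\section{Computing the limits}
\label{sec:limits}

In this section, we find the two limits without using monotonicity. Given $\ell \ge 1$ and a partition $\lambda$, we split $\lambda$ into its \emph{head} $\theta = (\lambda_1,\dots,\lambda_\ell)$ and its \emph{tail} $\gamma = (\lambda_{\ell+1},\lambda_{\ell+2},\dots)$. We also write
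\[
    \int F \coloneqq \frac{1}{\ell!} \, \CT \Big( F \prod_{i \ne j} (1-z_i/z_j) \Big).
\]

\subsection{A constant term formula}

The next lemma is a form of the classical duality between a shape and its complement in a rectangle.

\begin{lemma}
    \label{lem:complement}
    If $\sigma_1 \le \lambda_\ell$, then $s_{\lambda/\sigma}[Z] = s_\theta[Z] \, s_{\sigma/\gamma}[\Zb]$.
\end{lemma}

\begin{proof}
    Let $M = \lambda_\ell$. The dual Jacobi--Trudi identity gives
    \[
        s_{\lambda/\sigma}[Z] = \det\big(e_{\lambda'_i-\sigma'_j-i+j}[Z]\big)_{1 \le i,j \le \lambda_1},
    \]
    where both sides vanish if $\sigma \not\subseteq \lambda$. For $i \le M$ we have $\lambda'_i = \ell+\gamma'_i$, and for $j > M$ we have $\sigma'_j = 0$. So the entries with $i \le M < j$ have index larger than $\ell$ and vanish, and the matrix is block triangular. The block with $i,j > M$ has determinant $s_{\theta-(M^\ell)}[Z]$.

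    For every $r \in \Z$ we have $e_{\ell-r}[Z] = e_\ell[Z] \, e_r[\Zb]$. As $\sigma_1, \gamma_1 \le M$, the block with $i,j \le M$ has determinant
    \[
        e_\ell[Z]^M \det\big(e_{\sigma'_j-\gamma'_i-j+i}[\Zb]\big)_{1 \le i,j \le M} = e_\ell[Z]^M s_{\sigma/\gamma}[\Zb].
    \]
    It remains to observe that $e_\ell[Z]^M s_{\theta-(M^\ell)}[Z] = s_\theta[Z]$.
\end{proof}

\begin{proposition}
    \label{prop:constant-term}
    If $\lvert\lambda\rvert = \lvert\mu\rvert$ and $\mu$ has at most $\ell$ parts, then
    \[
        K_{\lambda\mu}(q,t) \equiv \frac{c'_\mu}{(q;q)_\infty^\ell \, \mathcal{N}_\mu}
        \int \frac{s_\theta[Z] \; s_\gamma\big[qZ/(1-q)\big] \; P_\mu[\Zb]}{\prod_{i \ne j} (tz_i/z_j;q)_\infty}
        \pmod{q^{\lambda_\ell+1}}.
    \]
\end{proposition}

\begin{proof}
    In \eqref{eq:macdonald-cauchy}, replace $Y$ by $Z$ and $X$ by $X/(1-t)$, and take the coefficient of $s_\lambda[X]$. By Definition~\ref{def:kostka}, the result is $s_\lambda[Z/(1-q)] = \sum_\kappa K_{\lambda\kappa} P_\kappa[Z]/c'_\kappa$, where only the $\kappa$ with at most $\ell$ parts contribute. Theorem~\ref{thm:orthogonality} then gives
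    \begin{equation}
        \label{eq:exact}
        K_{\lambda\mu}(q,t) = \frac{c'_\mu}{\ell! \, \mathcal{N}_\mu} \, \CT \Bigg( s_\lambda\!\left[\frac{Z}{1-q}\right] P_\mu[\Zb] \prod_{i \ne j} \frac{(z_i/z_j;q)_\infty}{(tz_i/z_j;q)_\infty} \Bigg).
    \end{equation}
    Write $Z/(1-q) = Z+Y$ with $Y = qZ/(1-q)$. The series $s_\sigma[Y]$ is divisible by $q^{\lvert\sigma\rvert}$, so it vanishes modulo $q^{\lambda_\ell+1}$ when $\sigma_1 > \lambda_\ell$. By Lemma~\ref{lem:complement} and \eqref{eq:cauchy}, modulo $q^{\lambda_\ell+1}$ we have
    \[
        s_\lambda[Z+Y] = \sum_\sigma s_{\lambda/\sigma}[Z] \, s_\sigma[Y]
        \equiv s_\theta[Z] \sum_\sigma s_{\sigma/\gamma}[\Zb] \, s_\sigma[Y]
        = s_\theta[Z] \, s_\gamma[Y] \, \Omega[Y\Zb].
    \]
    Since $\Omega[Y\Zb] = (q;q)_\infty^{-\ell} \prod_{i \ne j} (qz_i/z_j;q)_\infty^{-1}$, substituting in \eqref{eq:exact} yields the statement.
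\end{proof}

\subsection{Strict partitions}

\begin{proposition}
    \label{prop:strict}
    Under the hypotheses of Theorem~\ref{thm:strict}, we have
    \[
        \lim_{N \to \infty} K_{\lambda+N\rho,\,\mu+N\rho}(q,t) = \mathcal{P}_\ell(\lambda-\mu;q,t).
    \]
\end{proposition}

\begin{proof}
    Let $\kappa = \mu+N\rho$, and apply Proposition~\ref{prop:constant-term} to $\lambda+N\rho$ and $\kappa$. The tail is empty, and the exponent of the modulus tends to infinity.

    All the gaps $\kappa_i-\kappa_{i+1}$ with $1 \le i \le \ell$ tend to infinity, so $\mathcal{N}_\kappa \to 1$ by \eqref{eq:norm}. In row $i$ of $\kappa$, the last $\kappa_i-\kappa_{i+1}$ cells have leg $0$, and the others have arm at least $\kappa_i-\kappa_{i+1}$. Hence $c'_\kappa \to (q;q)_\infty^\ell$, and the factor in front of the integral tends to $1$. Since $s_\theta[Z]$ is the symmetrization of $z^\theta/\prod_{i<j}(1-z_j/z_i)$, the integral equals
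    \begin{equation}
        \label{eq:strict-ct}
        \CT\big( z^{\lambda-\mu} \, G \cdot z^\kappa P_\kappa[\Zb] \big),
        \qquad\text{where}\quad
        G \coloneqq \frac{\prod_{i<j}(1-z_i/z_j)}{\prod_{i \ne j}(tz_i/z_j;q)_\infty}.
    \end{equation}

    Fix $\eta \in \Z^\ell$, and let us find the limit of the coefficient of $z^\eta$ in $z^\kappa P_\kappa[\Zb]$. A tableau $T$ of shape $\kappa$ is determined by the numbers $m_{ij}$ of entries $j$ in row $i$, for $i<j$. It contributes to this coefficient exactly when $\prod_{i<j}(z_i/z_j)^{m_{ij}} = z^\eta$. This equation has finitely many solutions in nonnegative integers, and for large $N$ each of them comes from a semistandard tableau.

    Fix one solution and consider the formula for $\psi_{\kappa^{(j)}/\kappa^{(j-1)}}$ in Theorem~\ref{thm:tableaux}. Every exponent of $q$ that compares two different rows tends to infinity, and the corresponding factor tends to $1$. The remaining factors are $f(1)/f(q^{m_{ij}})$ for $i<j$. Now
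    \[
        \frac{f(1)}{f(q^m)} = \prod_{r=1}^{m} \frac{1-tq^{r-1}}{1-q^r},
    \]
    and by the $q$-binomial theorem this is the coefficient of $u^m$ in $(tu;q)_\infty/(u;q)_\infty$. So the coefficient of $z^\eta$ in $z^\kappa P_\kappa[\Zb]$ converges to the coefficient of $z^\eta$ in
    \[
        H \coloneqq \prod_{i<j} \frac{(tz_i/z_j;q)_\infty}{(z_i/z_j;q)_\infty},
    \]
    expanded in nonnegative powers of the $z_i/z_{i+1}$.

    Modulo any power of the ideal $(q,t)$, the series $G$ is a Laurent polynomial independent of $N$. We may therefore pass to the limit in \eqref{eq:strict-ct}, and we obtain
    \[
        \CT(z^{\lambda-\mu} G H) = \CT \Bigg( z^{\lambda-\mu} \prod_{i<j} \frac{1}{(qz_i/z_j;q)_\infty \, (tz_j/z_i;q)_\infty} \Bigg).
    \]
    After inverting all the variables, this is $\mathcal{P}_\ell(\lambda-\mu;q,t)$.
\end{proof}

\subsection{Rectangles}

Fix $\alpha, \beta, \gamma$ as in Definition~\ref{def:mixed}. For $\ell \ge \ell(\alpha)+\ell(\beta)$, let $\chi_{\alpha\beta}$ be the irreducible character of $\mathrm{GL}_\ell$ with highest weight $(\alpha_i-\beta_{\ell+1-i})_{1 \le i \le \ell}$. We first let $N$ tend to infinity.

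\begin{proposition}
    \label{prop:long-rows}
    As $N \to \infty$, the polynomials $K_{[\alpha,\beta,\gamma]_{\ell,N},\,(N^\ell)}(q,t)$ converge to
    \[
        \mathcal{K}_\ell \coloneqq \prod_{r=1}^{\ell} (t^r;q)_\infty
        \int \chi_{\alpha\beta} \; s_\gamma\!\left[\frac{qZ}{1-q}\right] \Omega\!\left[\frac{tZ\Zb}{1-q}\right].
    \]
\end{proposition}

\begin{proof}
    Apply Proposition~\ref{prop:constant-term} with $\mu = (N^\ell)$. The tail is $\gamma$ and the modulus is $q^{N-\beta_1+1}$. Since $P_\mu[Z] = (z_1 \cdots z_\ell)^N$, we have $s_\theta[Z] \, P_\mu[\Zb] = \chi_{\alpha\beta}$. The product \eqref{eq:norm} telescopes, and we find
    \[
        \mathcal{N}_\mu = \prod_{r=1}^{\ell} \frac{(t;q)_\infty \, (qt^{r-1};q)_\infty}{(t^r;q)_\infty \, (q;q)_\infty},
        \qquad
        \lim_{N \to \infty} c'_\mu = \prod_{r=1}^{\ell} (qt^{r-1};q)_\infty.
    \]
    So the factor in front of the integral tends to $(t;q)_\infty^{-\ell} \prod_{r=1}^\ell (t^r;q)_\infty$. To conclude, note that
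    \[
        \Omega\!\left[\frac{tZ\Zb}{1-q}\right] = (t;q)_\infty^{-\ell} \prod_{i \ne j} (tz_i/z_j;q)_\infty^{-1}. \qedhere
    \]
\end{proof}

For the limit in $\ell$, we use Koike's formula \cite{Koi89}: for $\ell \ge \ell(\alpha)+\ell(\beta)$,
\begin{equation}
    \label{eq:koike}
    \chi_{\alpha\beta} = \sum_\zeta (-1)^{\lvert\zeta\rvert} s_{\alpha/\zeta}[Z] \, s_{\beta/\zeta'}[\Zb].
\end{equation}
We then replace the integral by the Hall scalar product, as in \cite{Sta84,DS94}.

\begin{proposition}
    \label{prop:many-rows}
    As $\ell \to \infty$, the series $\mathcal{K}_\ell$ converge to \eqref{eq:rectangle-limit}.
\end{proposition}

\begin{proof}
    The Schur polynomials in $\ell$ variables are orthonormal, so $\int f[Z] \, g[\Zb] = \langle f,g \rangle$ for symmetric functions $f,g$ of degree at most $\ell$. By \eqref{eq:koike}, the coefficient of $q^at^b$ in the integrand of $\mathcal{K}_\ell$ is a finite sum of products $f[Z] \, g[\Zb]$, with $f$ and $g$ independent of $\ell$. In the limit we may thus treat $Z$ and $\Zb$ as independent alphabets, and replace the integral by the linear functional $\mathbb{E}(f[Z] \, g[\Zb]) \coloneqq \langle f,g \rangle$.

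    Let $I_{\alpha\beta\gamma}$ be the value of $\mathbb{E}$ on the integrand, which makes sense for any three partitions, and let $A, B, C$ be new alphabets. By \eqref{eq:cauchy} and \eqref{eq:koike}, we have $\sum_{\alpha,\beta} \chi_{\alpha\beta} \, s_\alpha[A] s_\beta[B] = \Omega[AZ + B\Zb - AB]$. Setting $A' = A + qC/(1-q)$ and $u = t/(1-q)$, we get
    \[
        \sum_{\alpha,\beta,\gamma} I_{\alpha\beta\gamma} \, s_\alpha[A] \, s_\beta[B] \, s_\gamma[C] = \Omega[-AB] \; \mathbb{E}\,\Omega[A'Z + B\Zb + uZ\Zb].
    \]
    Let $a_r = p_r[A']$, $b_r = p_r[B]$, and $u_r = p_r[u]$. The power sums are orthogonal, with $\langle p_\sigma,p_\sigma \rangle = \prod_r r^{m_r} m_r!$ if $\sigma$ has $m_r$ parts equal to $r$. Expanding the exponential, we find
    \[
        \mathbb{E}\,\Omega[A'Z + B\Zb + uZ\Zb]
        = \prod_{r \ge 1} \sum_{i,m \ge 0} \frac{(a_rb_r)^i \, u_r^m \, (i+m)!}{r^i \, i!^2 \, m!}
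        = \prod_{r \ge 1} \frac{1}{1-u_r} \exp\left(\frac{a_rb_r}{r(1-u_r)}\right).
    \]
    We have $1/(1-u) = (1-q)/(1-q-t)$, and hence $A'/(1-u) - A = (tA+qC)/(1-q-t)$. Therefore
    \[
        \sum_{\alpha,\beta,\gamma} I_{\alpha\beta\gamma} \, s_\alpha[A] \, s_\beta[B] \, s_\gamma[C]
        = \prod_{r \ge 1} \frac{1-q^r}{1-q^r-t^r} \; \Omega\!\left[B \, \frac{tA+qC}{1-q-t}\right].
    \]
    The coefficient of $s_\beta[B]$ in the last factor is
    \[
        \sum_{\sigma,\tau} c^\beta_{\sigma\tau} \, s_\sigma\!\left[\frac{tA}{1-q-t}\right] s_\tau\!\left[\frac{qC}{1-q-t}\right].
    \]
    Extracting the coefficient of $s_\alpha[A] \, s_\gamma[C]$ with \eqref{eq:cauchy}, and multiplying by $\prod_{r \ge 1}(t^r;q)_\infty$, we obtain \eqref{eq:rectangle-limit}.
\end{proof}

\section{Proof of the main theorems}
\label{sec:proof}

We can now assemble the results of the last two sections.

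\begin{proof}[Proof of Theorem~\ref{thm:superadditivity}]
    By Proposition~\ref{prop:highest}, the spaces $U^{a,b}_{\lambda\mu}$ and $U^{c,d}_{\nu\rho}$ are nonzero, of dimensions $K^{a,b}_{\lambda\mu}$ and $K^{c,d}_{\nu\rho}$. Their product lies in a space of dimension $K^{a+c,b+d}_{\lambda+\nu,\,\mu+\rho}$, so Lemma~\ref{lem:dimension} gives the inequality for sums. For unions, \eqref{eq:duality} and \eqref{eq:sum-union} give
    \[
        K^{a+c,b+d}_{\lambda\cup\nu,\,\mu\cup\rho} = K^{b+d,a+c}_{\lambda'+\nu',\,\mu'+\rho'}
        \ge K^{b,a}_{\lambda'\mu'} + K^{d,c}_{\nu'\rho'} - 1
        = K^{a,b}_{\lambda\mu} + K^{c,d}_{\nu\rho} - 1. \qedhere
    \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    We compare the coefficients of $q^at^b$. They are all nonnegative by Theorem~\ref{thm:haiman}, so we may assume $K^{a,b}_{\lambda\mu} > 0$. By \eqref{eq:duality} we have $K^{0,0}_{\rho\rho} = 1$, and the statement is Theorem~\ref{thm:superadditivity} with $\nu = \rho$ and $c = d = 0$.
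\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
    The sequence starts with $K_{\lambda\mu}(q,t)$ at $N=0$. It increases by Theorem~\ref{thm:main}, and its limit is given by Proposition~\ref{prop:strict}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rectangles}]
    Monotonicity in $\ell$ and in $N$ follows from \eqref{eq:mixed-growth} and Theorem~\ref{thm:main}. Fix a monomial $q^at^b$. Its coefficients form a double sequence of integers that increases in each index, so their supremum is the iterated limit. By Propositions~\ref{prop:long-rows} and~\ref{prop:many-rows}, this is the corresponding coefficient of \eqref{eq:rectangle-limit}. Being finite, the supremum is attained for all sufficiently large $\ell$ and $N$.
\end{proof}

The bound in Theorem~\ref{thm:strict} depends only on $\lambda-\mu$, and so it gives stability in every direction.

\begin{corollary}
    For all partitions $\lambda, \mu, \rho$ with $\lvert\lambda\rvert = \lvert\mu\rvert$, the sequence $K_{\lambda+N\rho,\,\mu+N\rho}(q,t)$ increases and converges. So does the sequence obtained by inserting $N$ copies of each row of $\rho$ into $\lambda$ and $\mu$.
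\end{corollary}

\begin{proof}
    If $\lambda, \mu, \rho$ have at most $\ell$ parts, then the first sequence is increasing and bounded by $\mathcal{P}_\ell(\lambda-\mu;q,t)$. The second claim follows from the first one by \eqref{eq:duality}.
\end{proof}

\begin{remark}
    Two natural strengthenings already fail at $q=0$. In Theorem~\ref{thm:main}, one cannot add an arbitrary vector in place of $\rho$, even if the results are partitions: $K_{(4,1),(2,2,1)}(0,1) = 2$, while $K_{(4,1,1),(2,2,2)}(0,1) = 1$. Moreover, $K_{\lambda\mu}K_{\nu\rho}$ is not a lower bound for $K_{\lambda+\nu,\,\mu+\rho}$, because $K_{(2,1),(1,1,1)}(0,t) = t+t^2$ and $K_{(4,2),(2,2,2)}(0,t) = t^2+t^3+t^4$.
\end{remark}

\section{Connections with earlier results}
\label{sec:connections}

Each of our theorems has a classical counterpart at $q=0$. We go through these, and we record one more inequality given by the same method.

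\subsection{Kostka--Foulkes polynomials}

At $q=0$, the two inequalities of Theorem~\ref{thm:main} are those coming from \cite{Bro93} and \cite{Han90}. With both parameters present, they are exchanged by the duality \eqref{eq:duality}, so they become a single statement.

Likewise, $\mathcal{P}_\ell(\lambda-\mu;0,t)$ is the usual $t$-analog of Kostant's partition function. The bound of Theorem~\ref{thm:strict} gives a two-parameter version of the triangularity of the Kostka--Foulkes matrix: if $q^at^b$ occurs in $K_{\lambda\mu}(q,t)$, then $\lambda-\mu$ is a sum of exactly $b$ positive roots and at most $a$ negative roots of $\mathrm{GL}_\ell$. For example,
\[
    \mathcal{P}_2(0;q,t) = \sum_{m \ge 0} \frac{(qt)^m}{(1-q)^2(1-q^2)^2 \cdots (1-q^m)^2}
\]
is the least upper bound of the polynomials $K_{\mu\mu}(q,t)$ with $\ell(\mu) \le 2$, among which are $K_{(2,1),(2,1)} = 1+qt$ and $K_{(2,2),(2,2)} = 1+q^2t^2$.

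\subsection{Stable generalized exponents}

For $q=0$ and $\gamma = \varnothing$, the infinite product in \eqref{eq:rectangle-limit} equals $1$, and we recover Stanley's formula $(s_\alpha * s_\beta)[t/(1-t)]$ \cite{Sta84}. For general $q$, the limit is nontrivial even when all three partitions are empty:
\[
    \lim_{\ell,N \to \infty} K_{(N^\ell),(N^\ell)}(q,t)
    = \frac{\prod_{(a,b) \in \N^2 \setminus \{(0,0)\}} (1-q^at^b)}{\prod_{r \ge 1} (1-q^r-t^r)}
    = 1 + q^2t^2 + q^3t^2 + q^2t^3 + \cdots.
\]
If in the first index the corner cell is moved to the first row, this limit is multiplied by $t/(1-q-t)$. If it is moved to the first column, the limit is multiplied by $q/(1-q-t)$.

\subsection{Growing the first row}

The formulas of Garsia and Tesler \cite{GT96} describe $\Kt_{\lambda\mu}$ as $\mu$ varies and only the first row of $\lambda$ changes. These families are monotone as well.

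\begin{proposition}
    If $\mu \subseteq \kappa$ and $r = \lvert\kappa\rvert - \lvert\mu\rvert$, then $\Kt_{\lambda\mu}(q,t) \le \Kt_{\lambda+(r),\,\kappa}(q,t)$.
\end{proposition}

\begin{proof}
    A set $\Gamma$ of shape $\kappa$ contains a set $\Gamma_0$ of shape $\mu$. Since $1 \in L(\Gamma \setminus \Gamma_0)$, Lemma~\ref{lem:initial} and Proposition~\ref{prop:shape} give $D_\mu \otimes 1 \subseteq D_\kappa$. Let $v$ be a highest weight vector of $V$. Multiplication by $(v \otimes 1)^r$ in the domain $S$ is then an injection $W_\mu \to W_\kappa$. It preserves bidegrees, and it sends highest weight vectors of weight $\lambda$ to highest weight vectors of weight $\lambda+(r)$.
\end{proof}

\end{document}
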